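# Local martingales which are functions of Brownian motion, its maximum, its minimum and its local time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a continuous local martingale with $N_0=0$ and $\langle N\rangle_\infty=\infty$. We give necessary and sufficient deterministic conditions for a Borel function $H$ of $N$, its maximum, its minimum and its local time at zero to be a local martingale. The locally integrable solutions are given by an explicit formula, and those which do not involve the local time are the sums of two Azéma–Yor martingales. In contrast with the case of the maximum alone, the formula fails for general Borel functions. For Brownian motion we also determine the true martingales.

## 1. Introduction

Azéma and Yor [1] observed that $F(\overline N)-F'(\overline N)(\overline N-N)$ is a local martingale, where $\overline N$ is the running maximum of $N$. Obłój [8] proved the conjecture of Obłój and Yor [9] that no other Borel function of $(N,\overline N)$ gives a local martingale. Fitzsimmons and Wroblewski [4] obtained the corresponding result for Brownian motion and its local time. Later work treats semimartingales [2], path-dependent functionals [12] and random walks [5].

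In [8] Obłój proposed to describe the martingales which depend jointly on Brownian motion, its maximum, its minimum and its local time, and noted that the difficulty lies with irregular functions. A family of such martingales had appeared in the penalization results of Roynette, Vallois and Yor [11]. We know of no converse, even for the maximum and minimum alone.

We solve this problem for arbitrary Borel functions. One might expect, as in [8], that the martingale property forces enough regularity for every solution to be given by an explicit formula. We find that formula, show that it gives exactly the locally integrable solutions, and construct solutions which are not of this form.

Section 2 states the results. Section 3 contains the proofs, except for the one on true martingales, which is in Section 4.

## 2. Main results

Let $N$ be a continuous local martingale, in a filtration satisfying the usual conditions, with $N_0=0$ and $\langle N\rangle_\infty=\infty$ a.s. Put $\overline N_t=\sup_{r\le t}N_r$ and $\underline N_t=-\inf_{r\le t}N_r$. Let $L^N$ be the local time at zero, so that $|N|-L^N$ is a local martingale. The process $Z^N=(N,\overline N,\underline N,L^N)$ takes its values in $\mathbf D\cup\{0\}$, where
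$$\mathbf D=\{(x,s,i,l):\ s,i,l>0,\ -i\le x\le s\}.$$
For a Brownian motion $B$ we write $Z=(B,S,I,L)$ and $\xi_t=(S_t,I_t,L_t)$.

Let $H:\mathbf D\cup\{0\}\to\mathbb R$ be Borel. For $\xi=(s,i,l)$ set
$$u=H(0,\xi),\quad v=H(s,\xi),\quad w=H(-i,\xi),\quad p=\frac{v-u}{s},\quad q=\frac{w-u}{i},$$
and let $h(x,\xi)=p(\xi)\mathbf 1_{x>0}-q(\xi)\mathbf 1_{x<0}$, with $h(0)=0$. We call $H$ *harmonic* if the following hold.

- **(H1)** For a.e. $\xi$, $H(x,\xi)=u+px^++qx^-$ for all $x\in[-i,s]$.
- **(H2)** For a.e. $(i,l)$, $p(\cdot,i,l)$ is locally integrable on $(0,\infty)$ and $v(\cdot,i,l)$ is a primitive of it.
- **(H3)** For a.e. $(s,l)$, $q(s,\cdot,l)$ is locally integrable on $(0,\infty)$ and $w(s,\cdot,l)$ is a primitive of it.
- **(H4)** For a.e. $(s,i)$, $p(s,i,\cdot)$ and $q(s,i,\cdot)$ are locally integrable on $(0,\infty)$, and $u(s,i,\cdot)$ is a primitive of $-\frac12(p+q)$.

We also need an integral test at the origin. A *cell* is a point $c=(a,s,l_1,l_2)$ with $0<a<s$ and $0<l_1<l_2$. It represents an extremum which passes from $a$ to $s$ at local time $l_1$ and keeps this value until local time $l_2$. Put
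$$\mu(dc)=\frac{l_1}{8a^2s^3}\exp\Big(-\frac{l_1}{2a}-\frac{l_2-l_1}{2s}\Big)\,da\,ds\,dl_1\,dl_2,\qquad \Phi(k,y)=\min(|k|,yk^2).$$
Let $c=(a,s,l_1,l_2)$ and $c'=(b,i,l_1',l_2')$ be cells with $l_2,l_2'\le1$, such that $\Delta=(l_1,l_2)\cap(l_1',l_2')$ is not empty. Define
$$\psi(c,c')=1\wedge\Big\{\sigma+\int_\Delta\big[\Phi(p(s,i,l),s)+\Phi(q(s,i,l),i)\big]dl\Big\},$$
$$\sigma=\begin{cases}\int_0^s\big[\Phi(p(y\vee a,i,l_1),y)+\Phi(p(s,i,l_1),y)\big]dy&\text{if }l_1\ge l_1',\\[2pt] \int_0^i\big[\Phi(q(s,y\vee b,l_1'),y)+\Phi(q(s,i,l_1'),y)\big]dy&\text{if }l_1<l_1'.\end{cases}$$
For all other pairs put $\psi=0$. Let $\mathcal E=\{c:\int\psi(c,\cdot)\,d\mu>1\}$ and $\mathcal E'=\{c':\int\psi(\cdot,c')\,d\mu>1\}$. The test is
$$\mu(\mathcal E)+\mu(\mathcal E')+\iint_{c\notin\mathcal E,\ c'\notin\mathcal E'}\psi(c,c')\,\mu(dc)\,\mu(dc')<\infty.\tag{T}$$
Its form is modelled on the criterion of Kallenberg and Szulga [6] for double Poisson integrals.

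**Theorem 1.** *The process $H(Z^N)$ is a right-continuous local martingale if and only if $H$ is harmonic, (T) holds, and $H(\varepsilon\,\cdot)\to H(0)$ locally in Lebesgue measure on $\mathbf D$ as $\varepsilon\downarrow0$. In that case, a.s. for all $t\ge0$,*
$$H(Z^N_t)=H(0)+\int_0^th(Z^N_r)\,dN_r.\tag{1}$$

If $H$ depends only on $(x,s)$, then (H1) and (H4) make $H(\cdot,s)$ affine for a.e. $s$, and (H2) makes $H(s,s)$ a primitive of the slope. By Proposition 6 and Lemma 7 below, (T) then says that the slope is integrable at $0$. This is the characterization in [8]. Functions of $(x,l)$, the case of [4], are obtained in the same way.

We now solve (H1)–(H4). Put
$$k_a(y,l)=\Big(1-\frac ya\Big)e^{(l-1)/(2a)},\qquad m_{a,b}=k_a(x^+,l)\,k_b(x^-,l).$$
For $\phi,\alpha\in L^1_{loc}((0,\infty)^2)$, write $\bar\alpha(s,l)=\int_1^l\alpha(s,r)\,dr$ and define
$$\begin{aligned}H_\phi(x,s,i,l)={}&\phi(s,i)m_{s,i}-\int_1^s\phi(a,i)\,\partial_am_{a,i}\,da-\int_1^i\phi(s,b)\,\partial_bm_{s,b}\,db\\&+\int_1^s\!\!\int_1^i\phi(a,b)\,\partial_a\partial_bm_{a,b}\,db\,da,\\ K_\alpha(x,s,l)={}&\Big(1-\frac xs\Big)\bar\alpha(s,l)-x\int_1^s\frac{\bar\alpha(y,l)}{y^2}\,dy-2x^-\alpha(s,l).\end{aligned}$$
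An integral which does not converge absolutely is read as $0$. Up to normalization, $m_{a,b}$ is the kernel which [11] integrates against a measure. In $H_\phi$ that measure is replaced by the distribution $\partial_a\partial_b\phi$. Local integrability of $H$ will always refer to the interior of $\mathbf D$.

**Theorem 2.** *For $\phi,\alpha,\beta\in L^1_{loc}((0,\infty)^2)$ and $\lambda\in L^1_{loc}(0,\infty)$, the function*
$$\widetilde H=H_\phi(x,s,i,l)+K_\alpha(x,s,l)+K_\beta(-x,i,l)+\lambda(l)x\tag{2}$$
*is harmonic and locally integrable. Conversely, every locally integrable harmonic $H$ equals such a function a.e., and then a.s. $H(Z_t)=\widetilde H(Z_t)$ for all $t>0$.*

**Theorem 3.** *Suppose that $H$ does not depend on $l$. The following are equivalent.*

1. *$H$ is locally integrable and $H(Z^N)$ is a right-continuous local martingale.*
2. *There are $f,g\in L^1_{loc}[0,\infty)$, with primitives $F,G$ vanishing at $0$, such that a.s. for all $t\geq0$*
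$$H(Z^N_t)=H(0)+F(\overline N_t)-f(\overline N_t)(\overline N_t-N_t)-G(\underline N_t)+g(\underline N_t)(\underline N_t+N_t).\tag{3}$$

Local integrability cannot be omitted from these two theorems.

**Theorem 4.** *Let $a,b,\varepsilon>0$ and let $\Lambda$ be an affine function. There is a Borel function $H(x,s,i)$ such that $H(Z^N)$ is a continuous local martingale and*
$$H=\Lambda(x)\ \text{ if } s<a\text{ and }i<b,\qquad H=0\ \text{ if }s\ge a+\varepsilon\text{ or }i\ge b+\varepsilon.$$
*If $\Lambda\ne0$, it is of neither of the forms (2) and (3).*

For example, some continuous local martingale of the form $H(N,\overline N,\underline N)$ equals $1$ until $|N|$ reaches $1$, and equals $0$ once $|N|$ has reached $2$. Taking linear combinations, we see that every Borel function of $(x,s,i)$ which is affine in $x$ is a limit, locally in measure, of solutions.

**Theorem 5.** *The process $H(Z)$ is a right-continuous martingale if and only if $H$ is harmonic, $\int_0^T\mathbb E|H(Z_t)|\,dt<\infty$ for every $T$, and $H(0)=\mathbb EH(Z_1)$. Such an $H$ is locally integrable, hence given by (2). Every nonnegative right-continuous local martingale of the form $H(Z)$ is a martingale.*

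The last statement of this section separates the roles of the conditions in Theorem 1.

**Proposition 6.** *Let $M=H(Z)$, in the filtration of $B$.*

*(a) $H$ is harmonic if and only if $(M_t-M_r)_{t\ge r}$ is a right-continuous local martingale for every $r>0$. In that case $M_t-M_r=\int_r^th(Z)\,dB$.*

*(b) A harmonic $H$ satisfies (T) if and only if $\int_0^1h(Z_t)^2dt<\infty$ a.s.*

## 3. Proofs

It is enough to treat Brownian motion in its own filtration. Indeed, write $N_t=B_{\langle N\rangle_t}$, so that $Z^N_t=Z_{\langle N\rangle_t}$. If $H(Z^N)$ is a right-continuous local martingale, it is continuous because it is predictable. It is also constant wherever $\langle N\rangle$ is. Hence its time change $H(Z)$ is a continuous local martingale [10, V.1.5], and it remains one in the filtration of $B$, to which it is adapted. Conversely, (1) passes from $B$ to $N$ by the same time change. From now on $M=H(Z)$.

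Some sets below are defined by a condition "for all $x$" or by a continuity requirement. They are complements of projections of Borel sets, and so are universally measurable.

We shall use the occupation measure of $Z$. For $\theta>0$ put
$$\gamma_\theta(a,y,l)=\frac{\sinh\theta(a-y)}{\sinh\theta a}\exp\Big(-\frac{\theta l}2\coth\theta a\Big).$$
For $-b<x<a$ we have the classical formula
$$\int_0^\infty e^{-\theta^2t/2}\,\mathbb P(S_t<a,\,I_t<b,\,B_t\in dx,\,L_t\in dl)\,dt=\gamma_\theta(a,x^+,l)\,\gamma_\theta(b,x^-,l)\,dx\,dl.\tag{4}$$
To check it, integrate against $e^{-\eta l}$. Both sides give the Dirichlet Green function of $\frac12\frac{d^2}{dx^2}-\frac{\theta^2}2-\eta\delta_0$ on $(-b,a)$ with pole at $0$.

So the discounted occupation measure of $Z$ has density $\Gamma_\theta=\partial_s\gamma_\theta(s,x^+,l)\,\partial_i\gamma_\theta(i,x^-,l)$. Both factors in the definition of $\gamma_\theta$ increase with $a$. On a compact subset of the interior of $\mathbf D$ this gives $\Gamma_\theta\ge e^{-C\theta}$ for $\theta\ge1$. The times $t>1$ contribute at most $e^{-(\theta^2-1)/2}\Gamma_1$ to $\Gamma_\theta$. Taking $\theta$ large, and arguing in the same way with (4) itself, we obtain three facts.

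- **(O1)** The occupation measure of $Z$ is equivalent to Lebesgue measure on $\mathbf D$.
- **(O2)** The occupation measure of $Z$ up to time $1$ has a density locally bounded away from zero in the interior of $\mathbf D$.
- **(O3)** The occupation measure of $(B,L)$ up to time $1\wedge\inf\{t:|B_t|=2\delta\}$ has a density bounded away from zero on $[-\delta,\delta]\times[0,\delta]$.

The next lemma is a form of the balayage formula; compare [7, 9].

**Lemma 7.** *Let $r\ge0$ and let $\rho\ge r$ be a finite stopping time. On $[r,\rho]$ let $Y=Y_r+X+A-A_r$ be nonnegative, where $X$ is a continuous local martingale with $X_r=0$, and $A$ is continuous, adapted and increasing, with $dA$ carried by $\{Y=0\}$. Let $f(\omega,y)$ be real and $\mathcal F_r\otimes\mathcal B(\mathbb R)$-measurable. Then*
$$\int_r^\rho f(A_t)^2\,d\langle X\rangle_t<\infty\ \text{a.s.}\quad\Longleftrightarrow\quad\int_{A_r}^{A_\rho}|f(y)|\,dy<\infty\ \text{a.s.}$$
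*In that case, a.s. for all $t\in[r,\rho]$,*
$$f(A_t)Y_t-f(A_r)Y_r=\int_r^tf(A)\,dX+\int_{A_r}^{A_t}f(y)\,dy.\tag{5}$$

*Proof.* For bounded $f$, (5) is [10, VI.4.2]. Apply it to $f_n=|f|\wedge n$, and put $X^n=\int_r^\cdot f_n(A)\,dX$.

Under the first condition, $X^n_\rho$ converges in probability, and (5) gives the second condition. Under the second condition, (5) gives $X^n\ge-V$ on $[r,\rho]$, where $V=|f(A_r)|Y_r+\int_{A_r}^{A_\rho}|f|<\infty$. Writing $X^n$ as a time-changed Brownian motion, we get
$$\mathbb P(\langle X^n\rangle_\rho>T)\le\mathbb P(V>k)+\mathbb P(I_T\le k)\qquad\text{for all }k,T>0.$$
The first condition follows by monotone convergence. Finally, (5) extends to $f$ by truncation. ∎

Let $\tau$ be the inverse of $L$, and put $R_l=S_{\tau_l}$ and $J_l=I_{\tau_l}$. The positive and the negative excursions of $B$ form independent Poisson processes. In each, the heights have intensity $dl\,dy/(2y^2)$ [10, Ch. XII]. In particular $R$ and $J$ are independent and have the same law.

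We first deduce Theorems 2–4 from Theorem 1 and Proposition 6, whose proofs do not use them.

**Proof of Theorem 2.** Local integrability of (2) follows from Fubini's theorem, and $\lambda(l)x$ is clearly harmonic. For $K_\alpha$ we have
$$u=\bar\alpha,\qquad v=-s\int_1^s\frac{\bar\alpha(y,l)}{y^2}dy,\qquad p=-\frac{\bar\alpha}s-\int_1^s\frac{\bar\alpha(y,l)}{y^2}dy,\qquad q=-p-2\alpha,$$
and (H1)–(H4) are immediate. The term $K_\beta$ is symmetric.

As a function of $(x,l)$, each $m_{a,b}$ satisfies (H1) and (H4). So do its derivatives in $a$ and $b$, and hence so does $H_\phi$. To check (H2), fix $l$, and fix $i$ such that $\phi(\cdot,i)$ is locally integrable. Then
$$g(a)=\phi(a,i)k_i(0,l)-\int_1^i\phi(a,b)\,\partial_bk_b(0,l)\,db$$
is locally integrable. For a.e. $s$ and all $x\in[0,s]$,
$$H_\phi=g(s)k_s(x,l)-\int_1^sg(a)\,\partial_ak_a(x,l)\,da.$$
Since $m_{s,b}=0$ at $x=s$, we have $v=-\int_1^sg(a)\,\partial_ak_a(s,l)\,da$ for every $s$. Now $k_a$ is affine in $x$, and $\partial_ak_a=-\partial_xk_a$ at $x=a$. Therefore $v$ is locally absolutely continuous in $s$, with
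$$\partial_sv=g(s)\,\partial_xk_s-\int_1^sg(a)\,\partial_a\partial_xk_a\,da=p\quad\text{a.e.}$$
Condition (H3) is symmetric.

Conversely, let $H$ be harmonic and locally integrable. By (H1), $u$, $p$ and $q$ are locally integrable on $(0,\infty)^3$. By Fubini's theorem, (H2)–(H4) then give, in the sense of distributions,
$$\partial_su+s\,\partial_sp=0,\qquad\partial_iu+i\,\partial_iq=0,\qquad2\,\partial_lu+p+q=0.\tag{6}$$
Hence $\partial_l\partial_s\partial_iu=\kappa\,\partial_s\partial_iu$, where $\kappa=\frac1{2s}+\frac1{2i}$. That is, $e^{-\kappa l}\partial_s\partial_iu$ does not depend on $l$.

By (H4), the map $l\mapsto u(\cdot,\cdot,l)$ is continuous into $L^1_{loc}$. Take $\phi=u(\cdot,\cdot,1)$. Since $H_\phi(0,s,i,1)=\phi(s,i)$, subtracting $H_\phi$ reduces us to $u(\cdot,\cdot,1)=0$. Then $\partial_s\partial_iu=0$.

The locally integrable function $\partial_lu$ is thus also annihilated by $\partial_s\partial_i$. Averaging in $s$ and in $i$ against a test function shows that $\partial_lu=\alpha(s,l)+\beta(i,l)$ with $\alpha,\beta$ locally integrable. Subtracting $K_\alpha(x,s,l)+K_\beta(-x,i,l)$ leaves $u=0$ a.e. Now (6) gives $p=-q=\lambda(l)$, which proves (2).

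The processes $H(Z)$ and $\widetilde H(Z)$ agree at a.e. time by (O1), and they are continuous on $(0,\infty)$ by Proposition 6. ∎

**Proof of Theorem 3.** By Lemma 7 with $r=0$, the right side of (3) equals $H(0)+\int_0^t(f(S)+g(I))\,dB$. Together with (O1), this shows that 2 implies 1.

Assume 1. In (6) we now have $q=-p$, so $\partial_su=-s\,\partial_sp$ and $\partial_iu=i\,\partial_ip$. Cross-differentiation gives $(s+i)\,\partial_s\partial_ip=0$. Thus $p=f(s)+g(i)$ a.e., with $f,g\in L^1_{loc}(0,\infty)$. By (1),
$$M=H(0)+\int_0^\cdot(f(S)+g(I))\,dB.$$
It remains to exclude a cancellation between $f$ and $g$ at the origin.

Let $\tau^+_l$ be the time spent above zero before $\tau_l$. This stable subordinator is independent of $J$, and $\mathbb E\exp(-\frac12\int_0^1k^2d\tau^+)=\exp(-\frac12\int_0^1|k|\,dl)$ for Borel $k$. Hence
$$\int_0^1k^2\,d\tau^+<\infty\ \text{a.s.}\quad\Longleftrightarrow\quad\int_0^1|k|\,dl<\infty.\tag{7}$$
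We know that $\int_0^{\tau_1}(f(S_t)+g(J_{L_t}))^2\mathbf 1_{B_t>0}\,dt<\infty$ a.s. As $J$ is independent of the positive excursions, this remains true when $J$ is replaced by a copy $J'$ independent of $B$. Subtracting and using (7), we get
$$\int_0^1|g(J_l)-g(J'_l)|\,dl<\infty\quad\text{a.s.}$$
Let $J''$ be a third independent copy. The same finiteness holds with $J''$ in place of $J$, and therefore with $J\vee J''$. But $J\vee J''$ has the law of $(J_{2l})_{l>0}$. So it also holds with $J_{2l}$ in place of $J_l$, and consequently $V=\int_0^1|g(J_{2l})-g(J_l)|\,dl<\infty$ a.s.

The function $\zeta(l)=|g(J_l)|$ is locally bounded on $(0,\infty)$ and satisfies
$$\int_\varepsilon^1\zeta\le V+\frac12\int_\varepsilon^1\zeta+\frac12\int_1^2\zeta .$$
Thus $\int_0^1\zeta<\infty$, and (7) gives $\int_0^{\tau_1}g(I)^2\mathbf 1_{B>0}\,dt<\infty$. It follows that $\int_0^{\tau_1}f(S)^2\mathbf 1_{B>0}\,dt<\infty$. The symmetric argument gives $\int_0^{\tau_1}f(S)^2\mathbf 1_{B<0}\,dt<\infty$. By Lemma 7, $f$ is integrable at $0$. The same holds for $g$, and (5) yields (3). ∎

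**Proof of Theorem 4.** An *atom* is a triple $(y,z,P)$, where $y,z>0$ and $P$ is an affine function. *Splitting* it with step $\delta$ replaces it by
$$(y+\delta,z,P_1),\qquad(y,z+\delta,P_2),\qquad(y,z,P-P_1-P_2),$$
where
$$P_1(x)=P(y)\frac{y+\delta-x}\delta,\qquad P_2(x)=P(-z)\frac{x+z+\delta}\delta.$$
In a finite family of atoms, the *column sum* at $y$ is the sum of the functions $P$ over the atoms with first coordinate $y$. Call the family *balanced* if, for every $y$, the column sum at $y$ vanishes at $x=y$. We use two observations.

1. The three children of any atom form a balanced family, because $P_1(y+\delta)=0$ and $(P-P_1)(y)=0$.
2. Splitting all atoms of a balanced family with the same step leaves all column sums unchanged. Indeed, the function moved from column $y$ to column $y+\delta$ is $\big(\sum P(y)\big)(y+\delta-x)/\delta=0$.

Generation $0$ is the single atom $(a,b,\Lambda)$. Generation $n$ is obtained by splitting all atoms of generation $n-1$ with step $\delta_n=\varepsilon3^{-n}$. All atoms are located in $(a+\mathcal C)\times(b+\mathcal C)$, where
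$$\mathcal C=\Big\{\sum_{n\ge1}\eta_n\delta_n:\eta_n\in\{0,1\}\Big\}\subset[0,\varepsilon/2]$$
is a compact null set. Put
$$H_n(x,s,i)=\sum_{(y,z,P)\text{ in generation }n}P(x)\,\mathbf 1_{\{s<y,\ i<z\}}.$$

Fix $i\notin b+\mathcal C$, and choose $n$ with $\sum_{k>n}\delta_k<\operatorname{dist}(i,b+\mathcal C)$. For each atom of generation $n$, the second coordinates of all its descendants lie on the same side of $i$ as its own. By observation 1, the children of the generation-$n$ atoms with $z>i$ form a balanced family. By observation 2, $H_{n'}(\cdot,\cdot,i)$ is then the same for all $n'>n$. It is a finite linear combination of functions $(y-x)\mathbf 1_{s<y}$, each of which satisfies (H2). Symmetrically, for $s\notin a+\mathcal C$ the sequence $H_n(\cdot,s,\cdot)$ is eventually constant, and its limit satisfies (H3).

Define $H=\lim H_n$ when $(s,i)\notin(a+\mathcal C)\times(b+\mathcal C)$, and $H=0$ otherwise. This function is affine in $x$ and independent of $l$, so it is harmonic. Splitting preserves the sum of the functions $P$, so $H$ takes the stated values. In particular $M=\Lambda(B)$ until $B$ leaves $(-b,a)$. By Proposition 6(a), $M$ is a continuous local martingale.

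For $s<a$, $i<b$, $s'>a+\varepsilon$ and $i'>b+\varepsilon$ we have
$$H(x,s,i)-H(x,s',i)-H(x,s,i')+H(x,s',i')=\Lambda(x).$$
Under (3), the left side would vanish a.e. So if $\Lambda\ne0$, (3) fails. By Theorem 3, $H$ is then not locally integrable, and (2) fails too. ∎

We now prove Proposition 6 and Theorem 1. Parts 1 and 2 give the two directions of (a), Part 3 gives (b), and Part 4 concludes.

**Part 1.** Assume for the moment only (H1). If $B_t\notin\{0,S_t,-I_t\}$, then $\xi$ is constant near $t$. By (O1), a.s. no such $\xi_t$ lies in the exceptional set of (H1). Hence, a.s.,
$$M_t=u(\xi_t)+p(\xi_t)B_t^++q(\xi_t)B_t^-\qquad\text{for all }t>0,\tag{8}$$
the remaining times being covered by the definitions of $u,p,q$.

For $r>0$ let
$$\rho_+=\inf\{t\ge r:B_t\le0\},\quad\rho_-=\inf\{t\ge r:B_t\ge0\},\quad\rho_0=\inf\{t\ge r:B_t\in\{S_r,-I_r\}\}.$$
Among $S,I,L$, only $S$ can move on $[r,\rho_+]$, only $I$ on $[r,\rho_-]$, and only $L$ on $[r,\rho_0]$.

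On $[r,\rho_+]$ apply Lemma 7 with $Y=S-B$, $A=S$ and $f=p(\cdot,I_r,L_r)$. It shows that $h(Z)$ is a.s. square integrable on this interval if and only if $f$ is a.s. integrable on $[S_r,S_{\rho_+}]$. In that case (5) and (8) give
$$M_t-M_r-\int_r^th(Z)\,dB=v(\xi_t)-v(\xi_r)-\int_{S_r}^{S_t}p(y,I_r,L_r)\,dy,\qquad t\in[r,\rho_+].\tag{9}$$
The interval $[r,\rho_-]$ is symmetric.

On $[r,\rho_0]$ apply the lemma twice, with $Y=B^\pm$ and $A=L/2$. It shows that $h(Z)$ is a.s. square integrable there if and only if both $p(S_r,I_r,\cdot)$ and $q(S_r,I_r,\cdot)$ are a.s. integrable on $[L_r,L_{\rho_0}]$. In that case
$$M_t-M_r-\int_r^th(Z)\,dB=u(\xi_t)-u(\xi_r)+\frac12\int_{L_r}^{L_t}(p+q)(S_r,I_r,l)\,dl,\qquad t\in[r,\rho_0].\tag{10}$$

Now let $H$ be harmonic. By (O1), for a.e. $r$ the pairs $(I_r,L_r)$, $(S_r,L_r)$ and $(S_r,I_r)$ a.s. avoid the exceptional sets of (H2)–(H4). For such $r$ the integrability conditions hold, and the right sides of (9), of its symmetric version and of (10) vanish.

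As $r$ runs through a countable dense set of such times, the intervals $(r,\rho_+)$, $(r,\rho_-)$, $(r,\rho_0)$ cover $(0,\infty)$. So $h(Z)$ is locally square integrable on $(0,\infty)$, and $M-\int h(Z)\,dB$ is locally constant there, hence constant. This proves the direct half of (a).

**Part 2.** Suppose that $(M_t-M_r)_{t\ge r}$ is a right-continuous local martingale for every $r>0$. The filtration is Brownian, so $M$ is continuous on $(0,\infty)$ and $dM=k\,dB$ there, for a predictable process $k$.

*Step 1: (H1) holds.* Work on $\{0<B_r<S_r\}$. Let $\rho$ be the first time after $r$ at which $B\in\{0,S_r\}$, and let $K=H(\cdot,\xi_r)$. Then $M=K(B)$ on $[r,\rho]$. By compactness, continuity of $K(B)$ implies that the restriction of $K$ to $B([r,\rho])$ is continuous.

Both exits have positive probability given $\mathcal F_r$. So $K$ is a.s. continuous on $[0,B_r]$ and on $[B_r,S_r]$. In particular $M$ is bounded on $[r,\rho]$ by an $\mathcal F_r$-measurable variable, and optional stopping gives $K(B_r)=u(\xi_r)+p(\xi_r)B_r$.

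Integrate in $r$ and use (O1). For a.e. $\xi$, the function $H(\cdot,\xi)$ is continuous on $[0,s]$ and equals $u+px$ a.e. there, hence everywhere there. The negative side is symmetric.

*Step 2: $k=h(Z)$.* The times at which $B_t\notin\{0,S_t,-I_t\}$ form an open set of full measure. On it, by (8), $M$ is locally an affine function of $B$ with slope $h(Z)$. Computing $\langle M,B\rangle$ along partitions gives $k=h(Z)$ a.e.

*Step 3: (H2)–(H4) hold.* By Step 2, $h(Z)$ is locally square integrable, so (9) applies, and its left side is zero. Thus, a.s. on $\{B_r>0\}$, the function $p(\cdot,I_r,L_r)$ is integrable on $[S_r,S_{\rho_+}]$ and $v(\cdot,I_r,L_r)$ is a primitive of it there.

For every $n$, the event $\{S_{\rho_+}>S_r+n\}$ has positive probability given $\mathcal F_r$ on $\{B_r>0\}$. So the same statement holds a.s. on $[S_r,S_r+n]$. By (O1) it holds on every $[s,s+n]$ for a.e. $(s,i,l)$, and Fubini's theorem gives (H2).

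Condition (H3) is symmetric. Condition (H4) follows in the same way from (10), since $L_{\rho_0}-L_r$ is unbounded given $\mathcal F_r$. This completes the proof of (a).

**Part 3.** Each jump of $R$ defines a cell: the values before and after the jump, the time of the jump, and the time of the next jump. Denote these cells, in order, by $(c_j)$, and those of $J$ by $(c'_k)$.

The process $Y_l=1/(2R_l)$ satisfies $\mathbb P(Y_l>y)=e^{-ly}$. From $y$ it jumps at rate $y$ to a uniform point of $(0,y)$. It follows that $(c_j)$ has intensity $\mu$. The cells are not a Poisson process, but they satisfy the following bound.

**Lemma 8.** *There is a constant $C_0$ such that $\operatorname{Var}\sum_jf(c_j)\le C_0\int f^2d\mu$ for every $\mu$-integrable $f\ge0$.*

*Proof.* By the Cauchy–Schwarz inequality, the pairs with $|j-j'|\le2$ contribute at most $5\int f^2d\mu$ to the second moment.

Consider pairs with $j'\ge j+3$. Let $(l,y)$ be the value of $(l_2,1/(2s))$ for the earlier cell, and $(l',y')$ the value of $(l_1,1/(2a))$ for the later one. Such pairs are those for which $Y$ jumps in $(l,l')$. Given the earlier cell, the density of $Y_{l'-}$ at $y'<y$ on this event is $(1-y'/y)(l'-l)e^{-(l'-l)y'}$. The unconditional density is $l'e^{-l'y'}$. So these pairs have intensity
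$$\chi e^{ly'}\,\mu\otimes\mu,\qquad\chi=\Big(1-\frac{y'}y\Big)\Big(1-\frac l{l'}\Big)\mathbf 1_{\{l<l',\ y'<y\}}.$$
Write $\chi e^{ly'}=\chi+\chi(e^{ly'}-1)$. Since $\chi\le1$ and it is supported on ordered pairs, the first term contributes at most $(\int f\,d\mu)^2$, counting both orders.

Under $\mu$, both $(l,y)$ and $(l',y')$ have the image measure $\pi=ly\,e^{-ly}\,dl\,dy$. Conditional expectation contracts $L^2(\mu)$. It therefore suffices to show that the kernel
$$Q=l(y-y')\,(l'-l)y'\,e^{-ly-l'y'}(e^{ly'}-1)\,\mathbf 1_{\{l<l',\ y'<y\}},$$
integrated against Lebesgue measure, defines a bounded bilinear form on $L^2(\pi)$.

Let $\omega(t)=\sqrt{1+t}$. Substituting $t=ly'$ and $z=(l'-l)y'$, we get
$$\iint Q\,\omega(l'y')\,dl'dy'\le ly\,e^{-ly}\int_0^{ly}\frac{1-e^{-t}}t\int_0^\infty ze^{-z}\omega(t+z)\,dz\,dt\le C\,ly\,e^{-ly}\,\omega(ly).$$
The kernel is invariant under $(l,y,l',y')\mapsto(y',l',y,l)$, so the analogous bound holds in the other pair of variables. Schur's test concludes the proof. ∎

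Let $H$ be harmonic and put $W=\sum_{j,k}\psi(c_j,c'_k)$.

*Step 1: $\int_0^1h(Z)^2dt<\infty$ a.s. if and only if $W<\infty$ a.s.* Let $A_{jk}$ be the integral of $\frac12h(Z)^2$ over the excursions whose local time lies in the intersection of the intervals $[l_1,l_2)$ of $c_j$ and $c_k'$. Each $A_{jk}$ is finite, by Part 1. So the integral is finite exactly when $\sum A_{jk}<\infty$, the sum being over cells which end before local time $1$.

Condition on $(R,J)$. The excursions which produce jumps are independent and have prescribed heights. The others form an independent Poisson process, restricted at local time $l$ to excursions staying in $(-J_l,R_l)$. Thus the $A_{jk}$ are conditionally independent.

By Williams' description [10, XII.4.5], an excursion of height $s$ consists of two independent three-dimensional Bessel processes, run until they hit $s$ and placed back to back. Put $\Phi_0(k,y)=k\coth(ky)-1/y$, with $\Phi_0(0,y)=0$. The Bessel hitting times $T_y$ form a pure jump process with independent increments, and $\mathbb Ee^{-k^2T_y/2}=ky/\sinh(ky)$. Hence, for Borel $k(\cdot)$,
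$$\mathbb E\exp\Big(-\frac12\int_0^sk(y)^2\,dT_y\Big)=\exp\Big(-\int_0^s\Phi_0(k(y),y)\,dy\Big).$$
When the maximum jumps from $a$ to $s$ at local time $l_1$, we apply this with $k(y)=p(y\vee a,i,l_1)$ on the way up, and with $k(y)=p(s,i,l_1)$ on the way down. Jumps of the minimum are symmetric.

For a constant slope $k$, the positive excursions of height less than $s$ have Laplace exponent
$$\int_0^s\Big(1-\frac{k^2y^2}{\sinh^2ky}\Big)\frac{dy}{2y^2}=\frac12\Phi_0(k,s)$$
per unit of local time.

The ratio $\Phi_0/\Phi$ is bounded above and below by absolute constants. These formulas therefore show that $\mathbb E[1-e^{-A_{jk}}\mid R,J]$ is comparable to $\psi(c_j,c'_k)$, uniformly. A sum of independent nonnegative variables $A$ is a.s. finite or a.s. infinite according as $\sum\mathbb E[1-e^{-A}]$ is finite or infinite. This proves the step.

*Step 2: (T) implies $W<\infty$ a.s.* Only finitely many $c_j$ lie in $\mathcal E$, and only finitely many $c'_k$ lie in $\mathcal E'$. Each of them overlaps finitely many cells of the other sequence. The rest of $W$ has finite mean.

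*Step 3: $W<\infty$ a.s. implies (T).* For $0\le f\le1$, Lemma 8 has two consequences.

- If $\int f\,d\mu=\infty$, then $\sum f(c_j)=\infty$ a.s., by truncation and Chebyshev's inequality.
- If $\int f\,d\mu>1$, then $\mathbb P(\sum f(c_j)>\frac12)\ge\frac1{4(1+C_0)}$, by the Paley–Zygmund inequality.

Suppose that $\mu(\mathcal E)=\infty$. Then a.s. infinitely many $c_j$ lie in $\mathcal E$. Given $R$, for each such $j$ the sum $\sum_k\psi(c_j,c'_k)$ exceeds $\frac12$ with probability at least $\frac1{4(1+C_0)}$. By Fatou's lemma this happens for infinitely many $j$ with positive probability, which contradicts $W<\infty$. So $\mu(\mathcal E)<\infty$, and likewise $\mu(\mathcal E')<\infty$.

Suppose that the double integral in (T) is infinite. Then there are functions $0\le\psi'\le\psi\,\mathbf 1_{\{c\notin\mathcal E,\,c'\notin\mathcal E'\}}$ whose integral $m$ is finite and arbitrarily large. Both marginal integrals $\psi'_1(c)$ and $\psi'_2(c')$ are at most $1$. Let $W'\le W$ be the corresponding double sum, which has mean $m$. Conditioning on $R$ and applying Lemma 8, we find
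$$\operatorname{Var}W'\le C_0\int\mathbb E\Big(\sum_j\psi'(c_j,c')\Big)^2\mu(dc')+C_0\int(\psi'_1)^2d\mu\le C_0(C_0+2)\,m.$$
Chebyshev's inequality now gives $W=\infty$ a.s., a contradiction. This proves (b).

**Part 4.** Let $\mathbf e$ be an independent exponential time. By scaling, $H(\varepsilon Z_{\mathbf e})$ has the law of $M_{\varepsilon^2\mathbf e}$. By (O1), the law of $Z_{\mathbf e}$ is equivalent to Lebesgue measure. So if $M_t$ tends a.s. to a constant as $t\downarrow0$, then $H(\varepsilon\,\cdot)$ tends to the same constant locally in measure.

If $M$ is a right-continuous local martingale, then $H$ is harmonic by (a). Moreover $\int_0^1h(Z)^2dt=\langle M\rangle_1<\infty$, which gives (T) by (b). The last condition holds because $M_t\to H(0)$.

Conversely, assume the three conditions of Theorem 1. By (a) and (b), $M_t-\int_0^th(Z)\,dB$ is well defined and does not depend on $t>0$. By Blumenthal's law it is deterministic, and the third condition identifies it as $H(0)$. This proves (1) and Theorem 1. ∎

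## 4. True martingales

We prove Theorem 5. Its conditions are necessary by Theorem 1, and they imply local integrability by (O2).

For sufficiency we use a mean value inequality. Let $U_T(z)=\mathbb E_z\int_0^T|H(Z_t)|\,dt$, for the Markov process $Z$ started at $z$. We claim that, for harmonic $H$ and $\delta>0$,
$$|H(x,\xi)|\le C_\delta\,U_2(x,\xi)\qquad\text{for a.e. }\xi\text{ with }s,i>2\delta,\text{ and all }x\in[-i,s].\tag{11}$$
By symmetry we may take $x\ge0$. We first prove (11), with $U_1$ in place of $U_2$, in three cases.

For $x=0$, conditions (H4) and (H1), followed by (O3), give
$$|u(\xi)|\le C_\delta\int_l^{l+\delta}(|u|+|p|+|q|)(s,i,l')\,dl'\le C'_\delta\int_l^{l+\delta}\!\!\int_{-\delta}^\delta|H(y,s,i,l')|\,dy\,dl'\le C''_\delta\,U_1(0,\xi).$$

For $x=s$, conditions (H2) and (H1) give in the same way
$$|v(\xi)|\le C_\delta\int_s^{s+\delta}\!\!\int_0^\delta|H(s'-y,s',i,l)|\,dy\,ds'\le C_\delta'\,U_1(s,\xi).$$
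Here (O3) applies through Lévy's theorem, since $I$ and $L$ do not move while $S-B<2\delta$.

For $\delta\le x\le s-\delta$, the value $H(x,\xi)$ is the average of $H(\cdot,\xi)$ over $[x-\delta/2,x+\delta/2]$. We apply (O3) with $\delta/2$ to $B-x$.

Finally, let $x$ lie in $(0,\delta)$ or in $(s-\delta,s)$. Then $H(x,\xi)$ is the average of the values at the two endpoints, weighted by the exit probabilities. Conditionally on either exit, the exit time is a Bessel hitting time, and it is at most $1$ with a probability bounded below in terms of $\delta$ only. The strong Markov property and the three cases above give (11).

Now assume the conditions of the theorem. Choose $T$ with $\mathbb E|M_T|<\infty$, which holds for a.e. $T$, and let $0<r<T$. Put
$$\Omega_\delta=\{S_r\wedge I_r>2\delta\},\qquad X_t=\mathbb E\Big[\int_0^{T+2}|M_{t'}|\,dt'\,\Big|\,\mathcal F_t\Big].$$
By (11), (O1) and the Markov property, $|M_t|\le C_\delta X_t$ on $\Omega_\delta$ for a.e. $t\in[r,T]$. By continuity this holds for all $t\in[r,T]$. So the local martingale $\mathbf 1_{\Omega_\delta}M$ is of class (D) on $[r,T]$, and is a martingale there.

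Letting $\delta\downarrow0$ gives $M_r=\mathbb E[M_T\mid\mathcal F_r]$. Thus $M$ is a martingale on $(0,\infty)$. As $r\downarrow0$ it converges a.s. to $\mathbb EM_1=H(0)$, which proves sufficiency.

A nonnegative right-continuous local martingale $M=H(Z)$ is a supermartingale, so it satisfies the integrability condition. The argument above makes it a martingale on $(0,\infty)$, and right-continuity gives $H(0)=\mathbb EM_1$. ∎

## 5. Closing remarks

Conditions (H2)–(H4) give integrability along almost every line parallel to an axis. With a single increasing process this is the same as local integrability, which is why the class found in [8] is entirely explicit. With two, the equations can no longer be combined by Fubini's theorem. The example of Theorem 4 exploits this. It is a doubling strategy, in the spirit of Dudley [3], whose value depends only on the present state. By Theorem 5 such a strategy must take both signs and cannot be a true Brownian martingale.

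For functions which are not locally integrable, our answer is the system (H1)–(H4) with the conditions at the origin, and we do not give a parametrization of its solutions. Also, Theorem 5 concerns Brownian motion only, since the true martingale property is not preserved by time change.
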